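\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NS}{{\rm NS}}
\newcommand{\NL}{{\rm NL}}
\newcommand{\End}{{\rm End}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Hodge endomorphisms in brilliant families]{Hodge endomorphisms in brilliant families of K3 surfaces: A counterexample and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A theorem of Huybrechts asserts that complex multiplication, together with the maximal totally real subfield of the endomorphism field, passes from a K3 surface to the Noether--Lefschetz fibres of its brilliant deformations. We show that this is false as stated. It holds for families of Brauer type, for Picard number $20$, and for fibres with unchanged transcendental lattice. All other Noether--Lefschetz fibres have only scalar Hodge endomorphisms. We also prove a substitute, valid for all brilliant families, for the endomorphisms that are only required to preserve $H^{2,0}$. The proofs are short and use only linear algebra.
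\end{abstract}

\maketitle

This note determines the Hodge endomorphisms of the Noether--Lefschetz fibres in a brilliant deformation of a K3 surface with complex multiplication. Following Huybrechts \cite{HuyBr}, we call a smooth family $\ks\to C$ of K3 surfaces over a connected smooth complex curve a \emph{brilliant deformation} of $S=\ks_0$ if, for some $\ell\in H^{1,1}(S,\ZZ)$ and all $t\in C$, parallel transport gives
$$H^{2,0}(\ks_t)\subset (H^{2,0}\oplus H^{0,2})(S)\oplus\CC\cdot\ell
\quad\text{and}\quad \ell\notin (H^{2,0}\oplus H^{0,2})(\ks_t).$$
The \emph{Noether--Lefschetz locus} $\NL(\ks/C)$ is the set of all $t$ such that $\ks_t$ is projective and $\rho(\ks_t)=\rho(S)$. The basic examples are the Dwork pencil, the Brauer family of an elliptic K3 surface, and the twistor family of an ample class with its equator removed. In these, $(\ell.\ell)$ is negative, zero, and positive, respectively.

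For a projective K3 surface $X$ put $K(X)\coloneqq\End_{\rm Hdg}(T(X)_\QQ)$. This is a number field \cite{Zarhin}, and $K^0(X)$ denotes its maximal totally real subfield. One says that $X$ has \emph{complex multiplication} (CM) if $K(X)$ is a CM field and $\dim_{K(X)}T(X)_\QQ=1$.

\subsection{}
The main theorem of \cite{HuyBr}, Theorem 0.2 there, extends \cite[Thm.\ 0.1]{HuyCM} on twistor families. It asserts that for $S$ with CM and $t\in\NL(\ks/C)$
\begin{equation}\tag{$\ast$}\label{eqn:claim}
\ks_t\text{ has CM}\quad\text{and}\quad K^0(\ks_t)\simeq K^0(S).
\end{equation}
Our aim was a simpler proof of this theorem.\footnote{Numbers in \cite{HuyCM,HuyBr} refer to the arXiv versions. The statement in \cite{HuyBr} has $\rho(\ks)$ in place of $\rho(S)$. The paragraphs following it and its proof show that $\rho(S)$ is meant.} \emph{We do not prove it in the stated generality, because in that generality it is false.} The first result says exactly when it holds.

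\begin{thm}\label{thm:main}
Let $\ks\to C$ be a brilliant deformation of a K3 surface $S$ with CM and let $t\in\NL(\ks/C)$.
\begin{enumerate}
\item[(i)] If $(\ell.\ell)=0$, or $\rho(S)=20$, or $T(\ks_t)=T(S)$ under parallel transport, then \eqref{eqn:claim} holds.
\item[(ii)] In all other cases $K(\ks_t)=\QQ$, and both assertions in \eqref{eqn:claim} fail.
\item[(iii)] If $(\ell.\ell)\ne0$, $\rho(S)<20$, and the period map is not constant, then points $t$ as in {\rm (ii)} exist in every neighbourhood of $0\in C$.
\end{enumerate}
\end{thm}

The Dwork pencil and the Brauer families are covered by (i). On the other hand, in a twistor family of a CM surface with $\rho(S)<20$, the two poles are the only Noether--Lefschetz points with CM fibres. An explicit counterexample, which can be checked independently of the theorem, is given in \S\ref{sec:Example}.

\subsection{}
A version of \eqref{eqn:claim} does hold for all brilliant families. Let $L(X)\supset K(X)$ be the ring of $\QQ$-linear endomorphisms of $T(X)_\QQ$ that preserve the line $H^{2,0}(X)$, with no condition on the $(1,1)$-part, cf.\ \cite[Rem.\ 2.6 (iii)]{HuyCM}. The \emph{period field} of $X$ is the field of definition of the point $[H^{2,0}(X)]\in\PP(T(X)_\CC)$.

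\begin{thm}\label{thm:period}
Let $\ks\to C$ be a brilliant deformation of a K3 surface $S$ with CM. Then $L(S)=K(S)$, and for all $t\in\NL(\ks/C)$ the following hold.
\begin{enumerate}
\item[(i)] The ring $L(\ks_t)$ is isomorphic to the period field of $\ks_t$, and $T(\ks_t)_\QQ$ is one-dimensional over it.
\item[(ii)] The maximal totally real subfield of $L(\ks_t)$ is isomorphic to $K^0(S)$, and $L(\ks_t)$ is a quadratic extension of it.
\item[(iii)] If $(\ell.\ell)\leq0$, then $L(\ks_t)$ is a CM field. For $(\ell.\ell)>0$ this can fail.
\end{enumerate}
\end{thm}

\subsection{}
Both theorems come from writing $T(\ks_t)_\QQ$ as the graph of a linear form on $T(S)_\QQ$. In this description the period plane stays fixed and the intersection form changes by a term of rank at most one.

Several ingredients are due to Huybrechts. The projection $T(\ks_t)_\QQ\to T(S)_\QQ$ and, for $(\ell.\ell)=0$, the graph and the resulting Hodge isometry appear in \cite[Lem.\ 2.4 \& 2.5]{HuyBr}. It is observed in \cite[Rem.\ 2.10]{HuyBr} that the transported action of $K^0(S)$ preserves $H^{2,0}(\ks_t)$ but not the $(1,1)$-part. The period field and the use of the periods as a $\QQ$-basis are taken from \cite[\S2]{HuyCM}. A quadratic extension of $K^0(S)$ attached to $\ks_t$ is computed in \cite[Cor.\ 3.10]{HuyCM} and studied further by Vigan\`o \cite{Vigano}, in both cases as the endomorphism field. Theorem \ref{thm:period} should be seen as the valid part of Huybrechts' statement, with a direct proof. That proof needs no case distinction for (i) and (ii), no primitive element of norm one, and no result on real multiplication such as \cite[Lem.\ 3.2]{vGeemen}. No result of \cite{HuyCM,HuyBr} is used below.

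We are not aware of an earlier counterexample or correction. The faulty step is identified in \S\ref{sec:gap}. Theorems 0.3 and 0.4 of \cite{HuyBr} do not involve complex multiplication and are not discussed here.

\section{A geometric counterexample}\label{sec:Example}
We begin with a twistor fibre for which everything can be written down.

\subsection{}\label{sec:facts}
For a K3 surface $X$, let $P_X\subset H^2(X,\RR)$ be the positive plane spanned by the real and imaginary parts of a holomorphic two-form. We use the following standard facts, see \cite[Ch.\ 3 \& 7]{HuyK3} and \cite[Thm.\ IV.6.2]{BHPV}.
\begin{enumerate}
\item[(a)] The space $T(X)_\QQ=\NS(X)_\QQ^\perp$ is the smallest subspace of $H^2(X,\QQ)$ whose complexification contains $H^{2,0}(X)$. Its dimension is $22-\rho(X)$.
\item[(b)] The surface $X$ is projective if and only if $\NS(X)$ contains a class of positive square. Equivalently, $T(X)$ is non-degenerate of signature $(2,20-\rho(X))$.
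\item[(c)] Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$. Every $\sigma\in\Lambda_\CC$ with $(\sigma.\sigma)=0$ and $(\sigma.\bar\sigma)>0$ is the period of a marked K3 surface.
\item[(d)] If $\ell$ is ample on $X$, then every isotropic line in $(P_X\oplus\RR\cdot\ell)_\CC$ is the period of a fibre of the associated twistor family.
\end{enumerate}

\subsection{}\label{sec:explicit}
Let $e_1,f_1$ and $e_2,f_2$ be the standard isotropic bases of two of the summands $U\subset\Lambda$. Put $u_j\coloneqq e_j+\sqrt2f_j$, so that $(u_j.u_j)=2\sqrt2$, and let $S$ be a K3 surface with period
$$\sigma_0\coloneqq u_1+iu_2.$$
The coordinates $1,\sqrt2,i,i\sqrt2$ of $\sigma_0$ are linearly independent over $\QQ$. Hence $T(S)=U^{\oplus2}$, and $S$ is projective with $\rho(S)=18$. The self-adjoint map $e_j\mapsto2f_j$, $f_j\mapsto e_j$ multiplies $\sigma_0$ by $\sqrt2$. The isometry $(e_1,f_1,e_2,f_2)\mapsto(-e_2,-f_2,e_1,f_1)$ multiplies $\sigma_0$ by $i$. Both preserve $P_S$ and $P_S^\perp$. So $S$ has CM by $\QQ(\sqrt2,i)$.

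Choose an ample class $\ell$ with $d\coloneqq(\ell.\ell)\geq4$ and define $\kappa>0$ by $\kappa^2=1+d/(2\sqrt2)$. Then
$$\sigma_t\coloneqq(u_1+\ell)+i\kappa u_2=(e_1+\ell)+\sqrt2f_1+i\kappa e_2+i\kappa\sqrt2f_2$$
is isotropic, hence the period of a twistor fibre $\ks_t$. The plane $\langle u_1+\ell,u_2\rangle_\RR$ does not contain $\ell$, so $t$ is not on the equator. As $1,\sqrt2,i\kappa,i\kappa\sqrt2$ are linearly independent over $\QQ$, we have
$$T(\ks_t)_\QQ=\langle e_1+\ell,\,f_1,\,e_2,\,f_2\rangle_\QQ .$$
The class $\ell-df_1$ is orthogonal to this space and has square $d>0$. Thus $\ks_t$ is projective with $\rho(\ks_t)=18$.

\begin{prop}\label{prop:example}
The period field of $\ks_t$ is a quartic field with a real embedding, and $\ks_t$ does not have CM.
\end{prop}

\begin{proof}
The period field is $E=\QQ(\sqrt2,i\kappa)$. The substitution $\sqrt2\mapsto-\sqrt2$ sends $(i\kappa)^2$ to $-1+d/(2\sqrt2)>0$, so it extends to a real embedding of $E$.

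Suppose $\ks_t$ has CM by a field $K'$, embedded in $\CC$ by its action on $\sigma_t$. A primitive element of $K'$ has four distinct eigenvalues, so its eigenline $\CC\cdot\sigma_t$ is defined over $K'$. Hence $E\subset K'$, and $E=K'$ by degree. But a CM field has no real embedding.
\end{proof}

\subsection{}\label{sec:gap}
The example also shows where the published argument breaks down. In \cite[Rem.\ 2.6 (ii)]{HuyCM} it is claimed that two $\QQ$-linear maps $\varphi,\psi$ which multiply the period by complex conjugate scalars are adjoint to each other. Define $\varphi=\psi$ on $T(\ks_t)_\QQ$ by
$$e_1+\ell\mapsto2f_1,\quad f_1\mapsto e_1+\ell,\quad e_2\mapsto2f_2,\quad f_2\mapsto e_2 .$$
Then $\varphi(\sigma_t)=\sqrt2\,\sigma_t$, whereas
$$(\varphi(e_1+\ell).f_1)=0\ne d=(e_1+\ell.\varphi(f_1)).$$

The justification of the claim considers the space $T''$ of \emph{rational} solutions of a linear equation with \emph{complex} coefficients. From the fact that the conjugate period is a complex solution it infers that this vector lies in $T''\otimes\CC$, which does not follow. The claim is used to prove the CM criterion \cite[Lem.\ 2.12]{HuyCM}. Our example contradicts that criterion as well as \cite[Prop.\ 3.8]{HuyCM}, to which the proof in \cite{HuyBr} is reduced.

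\section{Noether--Lefschetz deformations of CM Hodge structures}\label{sec:Hodge}
This section contains the Hodge theory behind both theorems. It is independent of \S\ref{sec:Example}.

\subsection{}\label{sec:setup}
Let $T$ be a $\QQ$-vector space of dimension $r$ with a symmetric bilinear form $(~.~)$ of signature $(2,r-2)$. Let $\sigma_0\in T_\CC$ be isotropic with $(\sigma_0.\bar\sigma_0)>0$, and write
$$T_\RR=P\oplus N,\qquad P\coloneqq\langle{\rm Re}\,\sigma_0,{\rm Im}\,\sigma_0\rangle_\RR,\quad N\coloneqq P^\perp .$$
This defines a Hodge structure with $T^{2,0}=\CC\cdot\sigma_0$ and $T^{1,1}=N_\CC$. We assume that $P$ lies in the real span of no proper subspace of $T$. In other words:
\begin{equation}\label{eqn:irred}
\text{a $\QQ$-linear map on $T$ that vanishes on $P$ is zero.}
\end{equation}
Here and below, rational maps are extended to $T_\RR$ and $T_\CC$ without change of notation. By \eqref{eqn:irred}, the eigenvalue on $\sigma_0$ embeds $K\coloneqq\End_{\rm Hdg}(T)$ in $\CC$. We assume that $K$ is a CM field of degree $r$. Its maximal totally real subfield is $F\coloneqq K\cap\RR$.

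Write $F=\QQ(a)$ and let $\alpha$ be the Hodge endomorphism corresponding to $a$. Since $\dim_FT=2$, it is diagonalizable over $\RR$, and each conjugate of $a$ is an eigenvalue of multiplicity two. It acts on $P$ as the scalar $a$ and preserves $N$. Therefore, on $T_\RR$,
\begin{equation}\label{eqn:PN}
P=\ker(\alpha-a)\quad\text{and}\quad N={\rm im}(\alpha-a).
\end{equation}

Now form the orthogonal sum $T\oplus\QQ\cdot\ell$, with $d\coloneqq(\ell.\ell)\in\QQ$ arbitrary. Let $\sigma_t\in P_\CC\oplus\CC\cdot\ell$ be isotropic with $(\sigma_t.\bar\sigma_t)>0$, and assume that the plane $P_t\coloneqq\langle{\rm Re}\,\sigma_t,{\rm Im}\,\sigma_t\rangle_\RR$ does not contain $\ell$. Let $T_t\subset T\oplus\QQ\cdot\ell$ be the smallest subspace whose real span contains $P_t$. It carries the Hodge structure with $T_t^{2,0}=\CC\cdot\sigma_t$ and $T_t^{1,1}=\{\sigma_t,\bar\sigma_t\}^\perp$.

\begin{lem}\label{lem:graph}
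One has $\dim T_t=r$ if and only if there is a linear form $\beta\colon T\to\QQ$ such that $P_t=\{x+\beta(x)\ell\mid x\in P\}$. In this case, $T_t=\{x+\beta(x)\ell\mid x\in T\}$.
\end{lem}

\begin{proof}
As $\ell\notin P_t$, the projection $T\oplus\QQ\cdot\ell\to T$ maps $P_t$ isomorphically onto $P$. By \eqref{eqn:irred}, it therefore maps $T_t$ onto $T$. If $\dim T_t=r$, then $T_t\to T$ is bijective, so $T_t$ is the graph of a linear form $\beta$ and $P_t$ is the graph of $\beta|_P$. Conversely, if $P_t$ is the graph of $\beta|_P$, then $T_t$ is contained in the graph of $\beta$, and equality holds because $T_t\to T$ is onto.
\end{proof}

From now on we assume $\dim T_t=r$ and identify $T_t$ with $T$ by the projection. Then $P_t$ becomes $P$, the period $\sigma_t$ becomes a vector $\tau$ such that $\tau,\bar\tau$ is a basis of $P_\CC$, and the bilinear form of $T_t$ becomes
\begin{equation}\label{eqn:form}
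(x.y)_t=(x.y)+d\,\beta(x)\beta(y).
\end{equation}
This form is positive definite on $P$, and $(\tau.\tau)_t=0$. We have to compute the two rings
$$K_t\coloneqq\End_{\rm Hdg}(T_t)\ \subset\ L_t\coloneqq\{\varphi\in\End_\QQ(T)\mid\varphi(\tau)\in\CC\cdot\tau\}.$$

\subsection{}
We first treat the larger ring. Its description holds for all $d$ and $\beta$.

\begin{prop}\label{prop:L}
The eigenvalue on $\tau$ identifies $L_t$ with the field of definition $E$ of $[\tau]\in\PP(T_\CC)$. One has $[E:\QQ]=r$ and $E\cap\RR=F$. If $d\leq0$, then $E$ is a CM field.
\end{prop}

\begin{proof}
By \eqref{eqn:PN}, the plane $P$ has a basis $u,v\in T\otimes_\QQ F\subset T_\RR$. Its Gram matrix for the rational form $(~.~)_t$ has entries in $F$ and determinant $\Delta>0$. Solving $(\tau.\tau)_t=0$ gives, up to scaling,
$$\tau=(v.v)_t\,u-\bigl((u.v)_t\pm\sqrt{-\Delta}\bigr)\,v .$$
So the coordinates $\tau_1,\ldots,\tau_r$ of $\tau$ in a basis of $T$ lie in $F(\sqrt{-\Delta})$, a field of degree $r$ whose real part is $F$. By \eqref{eqn:irred} they are linearly independent over $\QQ$, so they form a $\QQ$-basis of this field. The same is then true of the ratios $\tau_i/\tau_1$, whence $E=F(\sqrt{-\Delta})$.

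If $\varphi\in L_t$ and $\varphi(\tau)=\lambda\tau$, then clearly $\lambda\in E$. Conversely, for every $\lambda\in E$ there is a unique rational matrix $(m_{ij})$ with $\lambda\tau_i=\sum_jm_{ij}\tau_j$ for all $i$. Thus $L_t\simeq E$.

Finally, let $d\leq0$ and let $\iota\colon F\to\RR$ be an embedding other than the inclusion. Then $\iota(u),\iota(v)$ is a basis of $\ker(\alpha-\iota(a))\subset N$, with Gram determinant $\iota(\Delta)$. By \eqref{eqn:form}, the form $(~.~)_t$ is negative definite on $N$, so $\iota(\Delta)>0$. Hence $\Delta$ is totally positive and $E$ is a CM field.
\end{proof}

\subsection{}
The Hodge endomorphisms behave quite differently. An element of $K_t$ turns out to preserve the orthogonal complements of $P$ for both $(~.~)$ and $(~.~)_t$, and in general only scalars can do so.

\begin{prop}\label{prop:K}
{\rm (i)} If $d=0$ or $\beta=0$, then $K_t=K$. If $r=2$, then $K_t$ is an imaginary quadratic field.

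{\rm (ii)} If $d\ne0$, $\beta\ne0$, and $r>2$, then $K_t=\QQ$.
\end{prop}

\begin{proof}
(i) If $d=0$ or $\beta=0$, then $(~.~)_t=(~.~)$. So $\tau$ is a multiple of $\sigma_0$ or of $\bar\sigma_0$, and the two Hodge decompositions have the same summands. If $r=2$, then $T_t^{1,1}=0$, so $K_t=L_t$ and Proposition \ref{prop:L} applies with $F=\QQ$.

(ii) By \eqref{eqn:irred} we have $\beta(\bar\tau)\ne0$. Also $\beta|_N\ne0$. Indeed, otherwise $\beta=(~.B)$ with $0\ne B\in T\cap P$, and then $T=K\cdot B\subset P$ would force $r=2$.

Let $\varphi\in K_t$ with $\varphi(\tau)=\lambda\tau$. It preserves $P$, on which $\alpha$ is a scalar. So $\varphi\alpha-\alpha\varphi$ vanishes on $P$ and is zero by \eqref{eqn:irred}. Now \eqref{eqn:PN} gives
$$\varphi(N)\subset N .$$
Next, $\varphi$ respects the decomposition $T_\CC=\CC\cdot\tau\oplus T_t^{1,1}\oplus\CC\cdot\bar\tau$, and $(~.\bar\tau)_t$ vanishes on the last two summands. Hence $(\varphi(x).\bar\tau)_t=\lambda\,(x.\bar\tau)_t$ for all $x$. On $N$, formula \eqref{eqn:form} reads $(~.\bar\tau)_t=d\,\beta(\bar\tau)\,\beta$, with $d\,\beta(\bar\tau)\ne0$. Therefore
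\begin{equation}\label{eqn:eigen}
\beta(\varphi(x))=\lambda\,\beta(x)
\end{equation}
for all $x\in N$. Since $\beta|_N\neq0$, this shows that $\lambda$ is real. But then $\varphi$ acts on $P$ as the scalar $\lambda$, so \eqref{eqn:eigen} holds on all of $T_\RR=P\oplus N$. Taking $x\in T$ with $\beta(x)\ne0$, we find $\lambda\in\QQ$. Thus $\varphi-\lambda$ is a rational map vanishing on $P$, and $\varphi=\lambda$.
\end{proof}

\section{Brilliant families of K3 surfaces}\label{sec:Geom}
It remains to apply \S\ref{sec:Hodge} to a brilliant deformation $\ks\to C$ of a K3 surface $S$ with CM.

\subsection{}
By (a) and (b) of \S\ref{sec:facts}, the space $T\coloneqq T(S)_\QQ$ satisfies the assumptions of \S\ref{sec:setup}, with $r=22-\rho(S)$, $K=K(S)$, and $F=K^0(S)$. The class $\ell$ is orthogonal to $T$ and not contained in it. For $t\in C$, let $\sigma_t$ be the parallel transport of a generator of $H^{2,0}(\ks_t)$. Then $T_t=T(\ks_t)_\QQ$ by (a). For $t\in\NL(\ks/C)$ we thus have $\dim T_t=r$, $K_t=K(\ks_t)$, and $L_t=L(\ks_t)$. Moreover, $\beta=0$ if and only if $T(\ks_t)=T(S)$.

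\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) follow from Proposition \ref{prop:K}. For (i), note that $\rho(S)=20$ means $r=2$, in which case both totally real subfields are $\QQ$. For (ii), note that $\QQ$ is not a CM field and that $[K^0(S):\QQ]=r/2>1$.

For (iii), fix a linear form $0\ne\beta_1\colon T\to\QQ$ and put $\beta_n\coloneqq\beta_1/n$. For $n\gg0$, the graph of $\beta_n$ has signature $(2,r-2)$ and the graph of $\beta_n|_P$ is a positive plane. These planes converge to $P$, so their complexifications contain isotropic lines converging to $\CC\cdot\sigma_0$. Since $d\ne0$, the isotropic lines in $P_\CC\oplus\CC\cdot\ell$ form a smooth conic. Near $0$, the period map is a non-constant holomorphic map to this conic, and hence open. So for $n\gg0$ the above lines are the periods of fibres $\ks_{t_n}$ with $t_n\to0$.

By Lemma \ref{lem:graph}, $T(\ks_{t_n})_\QQ$ is the graph of $\beta_n$. Thus $\rho(\ks_{t_n})=\rho(S)$ and $T(\ks_{t_n})\ne T(S)$, and $\ks_{t_n}$ is projective by (b).
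\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Apply Proposition \ref{prop:L}. As $[L_t:\QQ]=r=\dim T_t$, the space $T_t$ is one-dimensional over $L_t$. For $t=0$, the same degree count gives $K(S)=L(S)$. Every totally real subfield of $E$ lies in $E\cap\RR=F$, so $F$ is the maximal one, and $[E:F]=2$. The last sentence of (iii) follows from Proposition \ref{prop:example}.
\end{proof}

\begin{remark}
For a family with non-constant period map and $S$ with CM, Theorem \ref{thm:main} shows that \eqref{eqn:claim} holds on the whole Noether--Lefschetz locus if and only if $(\ell.\ell)=0$ or $\rho(S)=20$. In the remaining families the field $K^0(S)$ still acts on $T(\ks_t)_\QQ$, by Theorem \ref{thm:period}. However, unless $T(\ks_t)=T(S)$, its irrational elements do not define Hodge classes on $\ks_t\times\ks_t$.
\end{remark}

\end{document}
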